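\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

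\title[Operator algebras associated with arbitrary domains]{Algebras of semiclassical pseudodifferential operators associated with arbitrary domains in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez-Due\~nas and Uribe attached an algebra of semiclassical operators with singular symbols to a domain whose boundary is fibered by Bohr--Sommerfeld characteristics. We construct this algebra, with both of its symbols, for every compact domain with smooth boundary. We expand the trace of an operator of any order, identifying the logarithmic term and the contribution of the closed characteristics. We prove that, for $\h=1/N$, the algebra contains a projector quantizing the domain if and only if the characteristics are closed, have bounded length, and have actions in $2\pi\bbQ$. Finally, we obtain a two-term Szeg\H o limit theorem on every domain.
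\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed manifold $M$ of dimension $n$ and a compact domain $X_c\subset X=T^*M$ with smooth boundary $Z=\partial X_c$. One would like to attach to $X_c$ an algebra of operators, and inside it a projector whose range serves as the Hilbert space of $X_c$. For which domains can this be done?

The hypersurface $Z$ carries its null foliation. Say that $X_c$ is of \emph{Zoll type} if the leaves are the fibers of a submersion and their actions $\oint\xi\,dx$ lie in $2\pi\bbZ$. For such domains, and for $\h=1/N$, Hern\'andez-Due\~nas and Uribe \cite{HU} built spaces $J^{\ell,m}$ of operators with two symbols, $\sigma_0$ on the diagonal and $\sigma_1$ on the flow-out of $Z$. Their main theorem states that these spaces compose, that $J^{-1/2,1/2}$ is an algebra, and that its elements microsupported in $X_c$ satisfy
\begin{equation}\label{HUtrace}
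(2\pi\h)^n\tr A=\int_{X_c}\sigma_0(A)\,dx\,d\xi+O(\h\log(1/\h)).
\end{equation}
When $Z$ is of contact type they also found a projector in this algebra.

The Zoll condition is very restrictive. It excludes, for instance, the unit disk bundle of any metric with a non-closed geodesic. We will see that the two halves of our question have different answers. The algebra exists for every domain. The projector exists only for a class of domains somewhat larger than the Zoll class, which we determine exactly.

In \cite{HU} the operators are glued from local models, following the conic theory of \cite{GU,AU}; see \cite{GW} for a related semiclassical calculus. In general the flow-out is neither closed nor embedded, and we use a global formula instead. If $\hP$ quantizes a defining function of $X_c$, our operators are
\begin{equation}\label{defA}
A=\int k(t)\,e^{-it\hP/\h}\,dt,
\end{equation}
where $k$ is a compactly supported distribution, conormal at $t=0$, whose values are semiclassical pseudodifferential operators. The rule for composing such expressions is that of the calculus of Connes and Baaj on crossed products \cite{Co,Ba}. Averages over groups of quantized canonical transformations are also studied in \cite{SSS}. Our treatment of closed leaves adapts the method that Safarov \cite{Sa} and Petkov and Popov \cite{PP} used for counting functions. The obstruction to projectors is modelled on the argument by which a quantized edge current closes a spectral gap in the quantum Hall effect \cite{KRS,LT}.

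On the Szeg\H o side, the closest results are in the homogeneous setting. Guillemin and Okikiolu found the second term when the flow is Zoll \cite{GO1} and when the closed trajectories have measure zero \cite{GO2}. In the Zoll case they also have a full expansion, whose third term was computed by Gioev \cite{Gi}. General test functions are treated in \cite{LRS}. Our semiclassical version allows any set of closed leaves.

\subsection{Main results}

Let $\Psi$ be the algebra of classical, compactly microlocalized semiclassical pseudodifferential operators of order zero, acting on half-densities. A \emph{defining operator} is a self-adjoint $\hP\in-I+\Psi$ whose principal symbol $P$ satisfies $X_c=\{P\ge0\}$, $Z=\{P=0\}$ and $dP\neq0$ on $Z$. Fix one. We write $\Phi_t$ for the flow of the Hamilton field $\Xi_P$, and $\mu$ for the Liouville measure on $Z$, so that $dx\,d\xi=d\mu\,dP$. For $z\in Z$ let $T(z)\in(0,\infty]$ be the minimal period of $z$. If it is finite, let $S(z)$ be the action of the leaf through $z$. Put
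\[
\Delta=\{(z,z):z\in X\},\qquad
\F_L=\{(\Phi_tz,z):z\in Z,\ |t|\le L\},\qquad
\Sigma=\{(z,z):z\in Z\}.
\]

We parametrize the leaf through $z$ by $s\mapsto\Phi_sz$ and give it a Hilbert space $\calH_z$. If the leaf is not closed, $\calH_z=L^2(\R)$. If it is closed, $\calH_z$ consists of the functions with
\begin{equation}\label{floquet}
u(s-T(z))=e^{i\theta}u(s),\qquad \theta=\theta(z,\h)=S(z)/\h+\beta(z),
\end{equation}
with the norm of $L^2(0,T(z))$. The real phase $\beta$ is measurable, constant on leaves and independent of $\h$. It is defined in \S\ref{sec:closed}.

\begin{theorem}\label{Main}
Let $X_c$ be any compact domain with smooth boundary. There are spaces $\J^\nu$, $\nu\in\R$, of families of operators indexed by $\h\in(0,1]$, which depend only on $X_c$ and have the following properties.
\begin{enumerate}
\item The kernel of $A\in\J^\nu$ has frequency set in $\Delta'\cup\F_L'$ for some $L$. Away from $\Sigma$, the operator $A$ is microlocally in $\h^{-\nu}\Psi$ along $\Delta$, and is a finite sum of Fourier integral operators associated with the sheets of the flow-out along $\F_L$.
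\item $A$ determines a function $\sigma_0(A)\in C^\infty(X\setminus Z)$ and, for almost every $z\in Z$, a classical pseudodifferential operator $\sigma_1(A)_z$ of order $\nu$ on $\calH_z$.
\item $\J^\nu\circ\J^{\nu'}\subset\J^{\nu+\nu'}$ and $(\J^\nu)^*=\J^\nu$. Both symbols respect products and adjoints. In particular $\J^0$ is a $*$-algebra.
\item For every $\nu$ and $A\in\J^\nu$ we have $(2\pi\h)^n\tr A=\mathcal E(\h)+2\pi\h\,\Theta(\h)$, where
\begin{equation}\label{expansion}
\mathcal E(\h)\sim\sum_{j\ge0}\mathsf a_j\h^{j-\nu}+\sum_{j\ge1}\bigl(\mathsf b_j+\mathsf r_j\log(1/\h)\bigr)\h^j .
\end{equation}
Here $\mathsf a_0$ is the finite part of $\int_X\sigma_0(A)\,dx\,d\xi$, and $\mathsf r_1$ is the integral over $Z$ of the noncommutative residue density of $\sigma_1(A)$. The function $\Theta$ is bounded, and up to $o(1)$ it is the integral \eqref{Theta} over the closed leaves. If $X_c$ is of Zoll type and $\h=1/N$, all of $(2\pi\h)^n\tr A$ has an expansion of the form \eqref{expansion}.
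\end{enumerate}
\end{theorem}

For Zoll-type domains $\h^{-\ell-1/2}\J^{m-1/2}$ is the compactly microlocalized part of $J^{\ell,m}$; see Remark \ref{compare}. Thus $\J^0$ extends $J^{-1/2,1/2}$.

Call $A\in\J^0$ a \emph{quantization of $X_c$} if $\sigma_0(A)=\one_{X_c}$. Call $Z$ \emph{periodic} if all its leaves are closed and their lengths are bounded.

\begin{theorem}\label{Main2}
Every domain falls into one of the following three cases.
\begin{enumerate}
\item $Z$ is periodic and all actions lie in $2\pi\bbQ$. Then some quantization of $X_c$ is an orthogonal projector for every $\h=1/N$.
\item $Z$ is periodic and some action is not in $2\pi\bbQ$. Then, along $\h=1/N$, every quantization satisfies $\limsup\norm{A^2-A}\ge1/4$, and some quantization satisfies $\liminf\norm{A^2-A}=0$.
\item $Z$ is not periodic. Then every quantization satisfies $\liminf_{\h\to0}\norm{A^2-A}\ge1/4$. If $A$ is self-adjoint, then $\sup_{x\in[0,1]}\operatorname{dist}(x,\operatorname{Spec}A)\to0$.
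\end{enumerate}
\end{theorem}

In all three cases we can still cut by a spectral projector
\[
\Pi=\one_{[c,\infty)}(\hP/\h),
\]
where the \emph{level} $c=c(\h)$ is any bounded function. We call the level \emph{non-clustering} if, counting with multiplicity,
\begin{equation}\label{noncluster}
\lim_{\eps\to0}\ \limsup_{\h\to0}\ \h^{n-1}\,\#\bigl\{\lambda\in\operatorname{Spec}(\hP/\h):|\lambda-c|\le\eps\bigr\}=0 .
\end{equation}
Here $\h$ may be restricted to a sequence. Let $\hQ$ be a self-adjoint classical semiclassical pseudodifferential operator of order zero, with principal symbol $Q$. Following Widom \cite{Wi}, set
\begin{gather*}
\Upsilon_f(a,b)=\int_0^1\frac{f((1-r)a+rb)-(1-r)f(a)-rf(b)}{r(1-r)}\,dr,\\
\mathcal W(f)=\frac1{8\pi^2}\int_Z\int_\R\frac{\Upsilon_f(Q(z),Q(\Phi_tz))}{t^2}\,dt\,d\mu(z).
\end{gather*}
We write $\norm\cdot_1$ and $\norm\cdot_2$ for the trace and Hilbert--Schmidt norms.

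\begin{theorem}\label{Main3}
Let $X_c$ be any compact domain with smooth boundary.
\begin{enumerate}
\item If the level is non-clustering, then for every $f\in C^2(\R)$
\[
\tr\Pi f(\Pi\hQ\Pi)\Pi=\tr\Pi f(\hQ)\Pi+(2\pi\h)^{1-n}\bigl(\mathcal W(f)+o(1)\bigr).
\]
\item Every defining operator has a non-clustering level with values in $[0,1]$. If the closed leaves have measure zero, every level is non-clustering.
\item For every level, clustering or not,
\[
\frac1{4\pi^2}\int_Z\int_\R\frac{|Q(\Phi_tz)-Q(z)|^2}{t^2}\,dt\,d\mu+o(1)\ \le\ (2\pi\h)^{n-1}\norm{[\Pi,\hQ]}_2^2\ \le\ C .
\]
For non-clustering levels the first inequality is an equality.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Szego}
Let $X_c$ be of Zoll type, let $\h=1/N$, and let $\Pi$ be the projector constructed for Theorem \ref{Main2}(1). For each integer $m\ge1$ there is a complete expansion, free of logarithms,
\[
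\tr(\Pi\hQ\Pi)^m\sim\Bigl(\frac N{2\pi}\Bigr)^n\Bigl(\int_{X_c}Q^m\,dx\,d\xi+\sum_{j\ge1}\mathsf c_jN^{-j}\Bigr).
\]
\end{corollary}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{Main2}(1) assumes neither a fibration nor contact type. For example, an ellipsoid $\sum(x_j^2+\xi_j^2)/2a_j\le1$ in a Darboux chart has a projector exactly when all $a_j$ are rational. Its boundary is fibrating only when they are all equal.
\item The constant $1/4$ is optimal, because there are always quantizations with $0\le A\le I$. In case (3), taking real parts shows that $\liminf\norm{A-\Pi'}\ge1/2$ for every quantization $A$ and every family $\Pi'$ of orthogonal projectors. So the obstruction survives norm limits.
\item The Szeg\H o theorem of \cite{HU} has remainder $O(N^{n-1}\log N)$. Corollary \ref{Szego} gives $O(N^{n-1})$, and this is sharp. Indeed, unless $Q$ is constant on leaves, Theorem \ref{Main3} shows that $\tr(\Pi\hQ\Pi)^2$ and $\tr\Pi\hQ^2\Pi$ differ by exactly this order.
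\item Let $E$ be a regular energy of $\h^2\Delta_M+V$. Take $\hP=\varphi(\h^2\Delta_M+V)$, where $\varphi$ is nonincreasing, $\varphi(x)=E-x$ near $E$, and $\varphi=-1$ for large $x$. With $c=0$, the number $\frac12\norm{[\Pi,\hQ]}_2^2$ is the variance of a linear statistic of free fermions. On $\R^n$, $n\ge2$, Deleporte and Lambert \cite{DL} expect this variance to be of exact order $\h^{1-n}$, and pose its asymptotics as an open problem. Theorem \ref{Main3} proves the order on closed manifolds, and gives the asymptotics under \eqref{noncluster}. Upper bounds of this order were known \cite{LS,FM}.
\item Condition \eqref{noncluster} cannot be dropped from Theorem \ref{Main3}(1); see Remark \ref{example}.
\end{enumerate}

\medskip
Section \ref{sec:model} introduces the amplitudes and computes the trace in the model case. Section \ref{sec:manifold} constructs the calculus, and Section \ref{sec:trace} treats the trace. Theorem \ref{Main2} is proved in Section \ref{sec:proj}, and the Szeg\H o theorems in Section \ref{sec:cut}.

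\section{The model case}\label{sec:model}

\subsection{Definitions}

Put $D=\hP/\h$, $U(t)=e^{-itD}$ and $\alpha_t(B)=U(t)BU(-t)$. Since $\hP+I$ is compact, $D$ has an orthonormal basis of eigenvectors. A family is \emph{negligible} if it is $O(\h^\infty)$ in trace norm, and $\equiv$ denotes equality modulo such families. Families in $\Psi$ are always microsupported in a fixed compact set, and we use the usual Fr\'echet topology of classical symbols. We rely on the following standard facts \cite{GS,Zw}.

\begin{itemize}
\item[(S1)] The principal symbol map $\sigma:\Psi\to C_c^\infty(X)$ has kernel $\h\Psi$ and a continuous right inverse $\Op$. For $B\in\Psi$ we have $\norm B=O(1)$ and $\norm B_1=O(\h^{-n})$, and $(2\pi\h)^n\tr B$ has an expansion in powers of $\h$ beginning with $\int\sigma(B)$. For smooth $\chi$ we have $\chi(\hP)\in\chi(-1)I+\Psi$.
\item[(S2)] On compact sets, $U(t)$ is a classical Fourier integral operator quantizing $\Phi_t$, whose phase is the action $\int(\xi\,dx-P\,dt)$. The $\alpha_t$ form a smooth group of automorphisms of $\Psi$, with $\sigma(\alpha_tB)=\sigma(B)\circ\Phi_{-t}$. All this depends smoothly on parameters in $\hP$.
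\item[(S3)] Near each point of $Z$ there are canonical coordinates with $P=\xi_1$. They are quantized by a microlocally unitary Fourier integral operator that conjugates $\hP$ to $\h D_{x_1}$. We call this a \emph{normal form}.
\end{itemize}

\begin{definition}
$\K^\nu$ is the space of compactly supported $\Psi$-valued distributions $k$ on $\R$ for which
\[
a(\lambda)=\int e^{-it\lambda}k(t)\,dt
\]
is a $\Psi$-valued classical symbol of order $\nu$. Thus $a\sim\sum_{j\ge0}a_{\nu-j}$, with $a_r$ positively homogeneous of degree $r$. We set $\K^{-\infty}=C_c^\infty(\R;\Psi)$.
\end{definition}

These amplitudes are classical conormal distributions at $t=0$ \cite[\S18.2]{Ho}, and they are smooth elsewhere. Multiplication by $t$ lowers the order by one, and $\partial_t$ raises it by one. The order is preserved by smooth families of continuous linear maps of the coefficients, and by diffeomorphisms of $\R$ fixing $0$.

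A scalar symbol $\rho(\lambda)=\int e^{-it\lambda}\check\rho(t)\,dt$ is \emph{band-limited} if $\check\rho$ has compact support. In that case $\rho(D)=\int\check\rho(t)U(t)\,dt$. A \emph{step} is a real band-limited symbol $H$ with $H'$ Schwartz, $H(-\infty)=0$ and $H(+\infty)=1$. We fix an even Schwartz function $\rho_0\ge0$ of integral one, with $\check\rho_0$ supported in a small subinterval of $(-1,1)$. Then $\one_{[0,\infty)}*\rho_0$ is a step with values in $[0,1]$. We also fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $[-1/2,\infty)$ and $0$ on $(-\infty,-3/4]$.

\subsection{The model operators and their trace}

On $\R^n$, with $\hP=\h D_{x_1}$, let $b(x,\xi,\lambda;\h)$ be the left symbol of $a(\lambda)$. The operator \eqref{defA} has kernel
\begin{equation}\label{modelkernel}
\frac1{2\pi(2\pi\h)^n}\int e^{\frac i\h[(x-y)\xi-t\xi_1]+it\lambda}\,b(x,\xi,\lambda;\h)\,d\lambda\,dt\,d\xi ,
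\end{equation}
and one may insert a cutoff in $t$ equal to one near the support of $k$. Its left symbol is $b(x,\xi,\xi_1/\h;\h)$, so
\begin{equation}\label{modeltrace}
(2\pi\h)^n\tr A=\int b(x,\xi,\xi_1/\h;\h)\,dx\,d\xi .
\end{equation}
We expand this integral with a simple case of the singular asymptotics lemma of \cite{BS}.

\begin{lemma}\label{SAL}
Let $F(E,\lambda)$ be smooth, compactly supported in $E$, and a classical symbol of order $\nu$ in $\lambda$ with homogeneous terms $F_r$. Then $\int F(E,E/\h)\,dE$ has an expansion \eqref{expansion} with
\[
\mathsf a_0=\fp\!\int F_\nu(E,E)\,dE,\quad
\mathsf b_1=\fp\!\int F(0,\lambda)\,d\lambda,\quad
\mathsf r_{l+1}=\frac1{l!}\sum_\pm(\pm1)^l\,\partial_E^lF_{-l-1}(0,\pm1).
\]
\end{lemma}

\begin{proof}
Given $l_0$, choose $j_0>\nu+l_0+1$ and write $F=\sum_{j<j_0}F_{\nu-j}\one_{|\lambda|\ge1}+\widetilde F$. All $E$-derivatives of $\widetilde F$ are $O(\langle\lambda\rangle^{\nu-j_0})$. By Taylor's formula, $\widetilde F$ contributes
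\[
\h\int\widetilde F(\h\lambda,\lambda)\,d\lambda=\sum_{l<l_0}\frac{\h^{l+1}}{l!}\int\lambda^l\partial_E^l\widetilde F(0,\lambda)\,d\lambda+O(\h^{l_0+1}).
\]
The term $F_r$ contributes $\h^{-r}\sum_\pm\int_\h^\infty E^rF_r(\pm E,\pm1)\,dE$. Expand $F_r(\pm E,\pm1)$ at $E=0$. This gives $\h^{-r}\fp\int F_r(E,E)\,dE$, together with a series in which the $l$-th Taylor coefficient is multiplied by $-\h^{l+1}/(r+l+1)$ if $r+l\ne-1$, and by $\h^{l+1}\log(1/\h)$ if $r+l=-1$. Collecting terms proves the lemma.
\end{proof}

\section{The manifold case}\label{sec:manifold}

\subsection{The spaces $\J^\nu$}

\begin{definition}
For $\nu\in\R\cup\{-\infty\}$, the space $\J^\nu$ consists of the families $A\equiv\int k(t)U(t)\,dt$ with $k\in\K^\nu$.
\end{definition}

For fixed $\h$ the map $t\mapsto U(t)$ is smooth in norm, with $\partial_t^jU=O(\h^{-j})$. So the integral makes sense, and $\norm A_1=O(\h^{-C})$ with $C$ depending only on $n$ and $\nu$.

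Elements of $\J^0$ are bounded uniformly as $\h\to0$. To see this, take a step $H$ and subtract $a_0(1)H(D)+a_0(-1)(I-H(D))$ from $A$. The remaining amplitude has order $-1$, so it has at worst a logarithmic singularity and is integrable.

\begin{proposition}\label{compose}
$\J^\nu\circ\J^{\nu'}\subset\J^{\nu+\nu'}$ and $(\J^\nu)^*=\J^\nu$.
\end{proposition}

\begin{proof}
The adjoint has amplitude $\alpha_t(k(-t)^*)\in\K^\nu$. The product has the compactly supported amplitude
\begin{equation}\label{conv}
k''(s)=\int k(t)\,\alpha_t(k'(s-t))\,dt,\qquad a''(\lambda)=\int e^{-it\lambda}k(t)\,\alpha_t(a'(\lambda))\,dt .
\end{equation}
Let $\delta$ be the generator of $\alpha_t$. Write $\alpha_t=\sum_{j<l}t^j\delta^j/j!+t^l\gamma_t$, where $\gamma_t$ is a smooth family of continuous maps of $\Psi$. The $j$-th term contributes $\frac{i^j}{j!}(\partial_\lambda^ja)\,\delta^ja'$, a classical symbol of order $\nu+\nu'-j$. The function $t^lk(t)$ has as many continuous derivatives as we wish when $l$ is large. Integration by parts in $t$ then makes the remainder and its $\lambda$-derivatives decay to any prescribed order. Hence $a''$ is classical, with leading term $a_\nu a'_{\nu'}$.
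\end{proof}

\subsection{Symbolic calculus}

For $k\in\K^\nu$ define
\[
\sigma_0(A)(z)=\sigma\bigl(a_\nu(P(z))\bigr)(z)\quad(z\notin Z),\qquad
\kappa(t,z)=\sigma(k(t))(z)\quad(z\in Z).
\]
For $z\in Z$ let $K_z$ be the operator on the line given by
\begin{equation}\label{leafop}
(K_zu)(s)=\int\kappa(t,\Phi_sz)\,u(s-t)\,dt .
\end{equation}
It is a classical pseudodifferential operator of order $\nu$, with left symbol $\sigma(a(\lambda))(\Phi_sz)$. Its kernel is supported in a strip around the diagonal. On a closed leaf it commutes with translation by $T(z)$, so in all cases it acts on the smooth elements of $\calH_z$. That action is $\sigma_1(A)_z$. We show in Proposition \ref{lower} that it does not depend on the amplitude chosen for $A$.

By \eqref{conv} and (S2), the product has $\kappa''(s,z)=\int\kappa(t,z)\kappa'(s-t,\Phi_{-t}z)\,dt$. This says that $K''_z=K_zK'_z$. In the same way $A^*$ gives $K_z^*$, and $\sigma_0$ respects products and adjoints. The two symbols are compatible: the principal symbol of $K_z$ at $(s,\pm1)$ is the limit of $\sigma_0(A)/|P|^\nu$ at $\Phi_sz$ from the side $\pm P>0$.

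\begin{proposition}\label{structure}
Let $A\in\J^\nu$, and let $G\in\C I+\Psi$ vanish microlocally near $Z$. Modulo negligible families, $\h^\nu AG$ and $\h^\nu GA$ lie in $\Psi$, with principal symbol $\sigma_0(A)\sigma(G)$. If $\nu=-\infty$, then $AG\equiv GA\equiv0$. Moreover, part (1) of Theorem \ref{Main} holds.
\end{proposition}

\begin{proof}
We have $G\equiv\chi(\hP)G$ for some $\chi\in C_c^\infty(\R\setminus0)$. On an eigenvector of $\hP$ with eigenvalue $E$, the operator $\int k(t)U(t)\,dt\,\chi(\hP)$ acts as
\[
\chi(E)a(E/\h)=\sum_{j<l}\h^{j-\nu}\sum_\pm a_{\nu-j}(\pm1)\,(\pm E)_+^{\nu-j}\chi(E)+\h^{l-\nu}r_\h(E).
\]
Here $r_\h$ is bounded in $C_c^\infty(\R;\Psi)$. By (S1), each term of the sum gives an element of $\h^{j-\nu}\Psi$. By Fourier inversion in $E$, the remainder has trace norm $O(\h^{l-\nu-n})$. Asymptotic summation proves the claim for $AG$, and taking adjoints proves it for $GA$.

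Suppose $k$ is supported in $[-L,L]$, and let $(z,z')$, with $z\neq z'$, correspond to a point of the frequency set. By the first part $z,z'\in Z$. By (S2), only times near $\{|t|\le L:\Phi_tz'=z\}$ contribute. This set is finite and omits $0$, so $k$ is smooth there. Near one of its points $t_0$, write $U(t)=U(t-t_0)U(t_0)$ and use a normal form at $z$. Stationary phase in $(t,\xi_1)$ turns the first factor, integrated against $k$, into
\begin{equation}\label{flowFIO}
(2\pi\h)^{1-n}\int e^{i(x'-y')\xi'/\h}\,\tilde b(x,y_1,\xi';\h)\,d\xi'
\end{equation}
with $\tilde b$ classical. This is a Fourier integral operator on the model flow-out. Composing it with $U(t_0)$ gives one on the sheet through $(z,z')$.
\end{proof}

\subsection{Independence of the defining operator}

\begin{proposition}\label{indep}
The spaces $\J^\nu$ do not depend on $\hP$.
\end{proposition}

\begin{proof}
Given two defining operators, $\hP_r=(1-r)\hP_0+r\hP_1$ is a defining operator for $0\le r\le1$. The function $(P_1-P_0)/P_r$ is smooth and compactly supported. So $\partial_rD_r=C_rD_r+R_r$ for smooth families $C_r,R_r\in\Psi$. Duhamel's formula gives
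\[
\partial_rU_r(t)=\widetilde C\,\partial_tU_r(t)-i\widetilde R\,U_r(t),\qquad
\widetilde C=\int_0^t\alpha^r_s(C_r)\,ds,\quad \widetilde R=\int_0^t\alpha^r_s(R_r)\,ds .
\]
Hence, for a smooth family $k_r\in\K^\nu$,
\[
\partial_r\int k_rU_r\,dt=\int(\mathcal Lk)_r\,U_r\,dt,\qquad
\mathcal Lk=\partial_rk-\partial_t(k\widetilde C)-ik\widetilde R .
\]
Since $\widetilde C$ vanishes at $t=0$, the operator $\mathcal L$ preserves smooth families in $\K^\nu$. It does not enlarge supports in $(r,t)$.

On principal symbols, $\mathcal L$ is a transport operator along $\partial_r-\sigma(\widetilde C)\partial_t$, with $z\in X$ as a parameter. The coefficient $\sigma(\widetilde C)$ is real and bounded by $C|t|$. The flow of this field therefore consists of diffeomorphisms of $\R$ fixing $0$, and it maps the region $\{|t|\le Le^{Cr}\}$ into itself as $r$ increases. So the inhomogeneous transport equation, with zero data at $r=0$, can be solved among classical conormal distributions of order $\nu$ supported in this region.

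Start from the constant family $k_0$, supported in $[-L,L]$. Solving transport equations and applying $\Op$, we remove the error one power of $\h$ at a time. Asymptotic summation gives a family $k_r$ with the given $k_0$ and with $\mathcal Lk=O(\h^\infty)$ in $\K^\nu$. Then $\int k_0U_0\,dt\equiv\int k_1U_1\,dt$.
\end{proof}

\begin{remark}\label{compare}
Let $X_c$ be of Zoll type and $\h=1/N$. In \cite{HU}, an element of $J^{-1/2,\nu+1/2}$ is a sum of three kinds of terms: conjugates of the model integrals \eqref{modelkernel}, Fourier integral operators on the flow-out, and pseudodifferential operators away from $\Sigma$. A partition of unity in $X$ and in $t$ puts each $A\in\J^\nu$ in this form.

Conversely, compactly microlocalized terms of each kind lie in $\J^\nu$. For the first kind use normal forms as the conjugating operators. For the second, every compactly supported classical $\tilde b$ in \eqref{flowFIO} comes from a smooth $k$. For the third, use $\h^{-\nu}B\equiv B|\hP|^{-\nu}\rho(D)$, where $|\hP|^{-\nu}$ is cut off near $0$ and $\rho$ is band-limited with $\rho=|\lambda|^\nu+O(|\lambda|^{-\infty})$. Changing $\ell$ only multiplies by a power of $\h$.
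\end{remark}

\section{Asymptotics of the trace}\label{sec:trace}

\subsection{Short times}

\begin{proposition}\label{short}
If $k\in\K^\nu$ is supported in a small enough interval about $0$, then $(2\pi\h)^n\tr A$ has an expansion \eqref{expansion} with
\[
\mathsf a_0=\fp\!\int_X\sigma_0(A),\quad
\mathsf b_1=\int_Z\fp\!\int\sigma(a(\lambda))\,d\lambda\,d\mu,\quad
\mathsf r_1=\int_Z\sigma\bigl(a_{-1}(1)+a_{-1}(-1)\bigr)\,d\mu .
\]
If $a$ has no homogeneous terms of negative integer degree, all the $\mathsf r_j$ vanish.
\end{proposition}

\begin{proof}
Write $I=G_0+\sum_{i\ge1}G_i$, where $G_0$ vanishes microlocally near $Z$ and each other $G_i$ is microsupported in a normal form chart. Proposition \ref{structure} and (S1) give the expansion of $\tr G_0A$. For $i\ge1$, formula \eqref{modeltrace} gives
\[
(2\pi\h)^n\tr G_iA=\int F(E,E/\h;\h)\,dE+O(\h^\infty),
\]
where $F$ is the integral of $b$ over $\xi_1=E$. It has an expansion in powers of $\h$ whose terms satisfy the hypotheses of Lemma \ref{SAL}. The first term is the Liouville integral of $\sigma(G_i)\sigma(a(\lambda))$ over $\{P=E\}$. The remainder after $l$ terms contributes $O(\h^{l-\max(\nu,0)})$. Apply the lemma and sum over $i$.
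\end{proof}

The integrand of $\mathsf r_1$ is the noncommutative residue density of $K_z$ at $s=0$.

\begin{lemma}\label{small}
Let $A\in\J^{-\infty}$, and let $G\in\C I+\Psi$ have principal symbol $g$. Then
\begin{equation}\label{smallest}
\limsup_{\h\to0}\ \h^{n-1}|\tr GA|\le C_A\norm g_{L^2(Z,\mu)} .
\end{equation}
Also, summing over the eigenvalues of $D$,
\begin{equation}\label{count}
\sum_{\h\lambda\ge-3/4}\langle\lambda\rangle^{-2}=O(\h^{1-n}).
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho_1=\langle\cdot\rangle^{-1}*\rho_0$ is a band-limited classical symbol of order $-1$, and it is comparable to $\langle\lambda\rangle^{-1}$. Put $Y=\chi_0(\hP)\rho_1(D)$. Proposition \ref{short}, with $\nu=-2$, gives
\[
(2\pi\h)^n\norm{YG}_2^2=(2\pi\h)^n\tr GG^*Y^2=\h\,\norm{\rho_1}_{L^2}^2\norm g_{L^2(\mu)}^2+o(\h).
\]
The case $G=I$ proves \eqref{count}, because the $O(\h^{-n})$ eigenvalues with $\h\lambda\in[-3/4,-1/2]$ contribute $O(\h^{2-n})$.

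Integration by parts shows that $A(I+D^2)\in\J^{-\infty}$. Hence $A'=A\rho_1(D)^{-2}$ is uniformly bounded. By Proposition \ref{structure}, $A\equiv A'Y^2$. Therefore $|\tr GA|\le\norm{YG}_2\norm{A'}\norm Y_2+O(\h^\infty)$.
\end{proof}

\subsection{The contribution of the closed leaves}\label{sec:closed}

The function $T$ is lower semicontinuous and bounded below by a positive constant. Call a closed leaf \emph{flat} if its linearized Poincar\'e map is the identity. Almost every point of $Z_{\rm cl}=\{T<\infty\}$ lies on a flat leaf. Indeed, countably many local return maps account for all the pairs $(T(z),z)$, and a smooth map has derivative $I$ at almost every one of its fixed points.

Let $z_0$ lie on a flat leaf and put $T_0=T(z_0)$. Take a normal form at $z_0$, with coordinates $(x_1,\xi_1,w)$, $w=(x',\xi')$. Let $\mathcal P$ be the Poincar\'e map in the variable $w$. The map $\Phi_{jT_0}$ preserves $\xi_1$ and commutes with translations in $x_1$. By flatness it has, near $z_0$, a generating function $x\xi+\psi_j(\xi_1,w)$. Since $U(jT_0)$ commutes with $D$, it has microlocally the left symbol
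\[
e^{i\psi_j(\xi_1,w)/\h}\,v_j(\xi_1,w;\h),\qquad v_j\ \text{classical}.
\]
Setting $\xi_1=0$ gives a microlocally unitary operator $\mathcal M_j$ on $\R^{n-1}$ that quantizes $\mathcal P^j$, and $\mathcal M_j=\mathcal M_1^j$ microlocally. This is the quantum monodromy of \cite{SZ}. The critical points of $\psi_j(0,\cdot)$ are the fixed points of $\mathcal P^j$. By (S2), the critical values of $\psi_1(0,\cdot)$ are the actions $S$.

At a fixed point $w$ with $d\mathcal P(w)=I$, the Hessian of $\psi_j(0,\cdot)$ vanishes. So, up to $o(1)$ in norm, $\mathcal M_j$ multiplies every wave packet of width $\sqrt\h$ centered at $w$ by the number $e^{i\psi_j(0,w)/\h}v_j(0,w;0)$. Unitarity and $\mathcal M_j=\mathcal M_1^j$ then give
\begin{equation}\label{multiplier}
e^{i\psi_j(0,w)/\h}\,v_j(0,w;0)=e^{ij(S/\h+\beta)}
\end{equation}
for a real number $\beta$, defined modulo $2\pi$.

A change of normal form conjugates $\mathcal M_1$ by a Fourier integral operator, and such operators map wave packets to wave packets. Thus $\beta$ does not depend on the normal form. Transporting the normal form by $U(s)$ shows that $\beta$ is constant along the leaf. It is continuous on each of countably many measurable pieces, hence measurable. This is the phase in \eqref{floquet}. On the null set of non-flat closed leaves we put $\beta=0$.

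For smooth $\kappa$, the kernel of $K_z$ on $\calH_z$ has the following value at $(0,0)$:
\[
d_\h(\kappa)(z)=\sum_{j\in\bbZ}e^{ij\theta(z,\h)}\kappa(jT(z),z)\quad(z\in Z_{\rm cl}),\qquad
d_\h(\kappa)(z)=\kappa(0,z)\quad(z\notin Z_{\rm cl}).
\]
The number of nonzero terms in the sum is bounded.

\begin{theorem}\label{smoothtrace}
If $A\in\J^{-\infty}$, then $(2\pi\h)^{n-1}\tr A=\int_Zd_\h(\kappa)\,d\mu+o(1)$.
\end{theorem}

\begin{proof}
Let $k$ be supported in $(-L,L)$. We first prove the formula for $GA$, where $G=\Op(g)$ is microsupported close to a point $z_0$ whose leaf is non-closed or flat. By (S2) and cyclicity, $\tr Gk(t)U(t)=O(\h^\infty)$ unless $t$ is close to a time at which $z_0$ is fixed. If the leaf is not closed, only $t$ near $0$ remains, and Proposition \ref{short} gives the formula.

If the leaf is flat, the times near $jT_0$ contribute
\[
(2\pi\h)^{-n}\int e^{i(\psi_j(\xi_1,w)-t\xi_1)/\h}\,B_j(t,x,\xi;\h)\,dt\,dx\,d\xi+O(\h^\infty).
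\]
Here $B_j$ is classical. Its leading term is $v_j$ times the value of $g\,\sigma(k(jT_0+t))$ at $(x,\xi+\partial_x\psi_j)$. In the variables $(t,\xi_1)$ the only critical point is $\xi_1=0$, $t=\partial_{\xi_1}\psi_j$. Its Hessian has determinant $-1$ and signature $0$. So the contribution equals
\[
(2\pi\h)^{1-n}\Bigl(\int e^{i\psi_j(0,w)/\h}\,B_j\big|_{\xi_1=0,\ t=\partial_{\xi_1}\psi_j,\ \h=0}\ dx_1\,dw+O(\h)\Bigr).
\]
The integral over the open set $\{d_w\psi_j\ne0\}$ tends to zero. To see this, approximate the amplitude in $L^1$ by smooth functions with compact support in that set, and integrate by parts.

For $j\neq0$ there remain the fixed points of $\mathcal P^j$. Near $z_0$ the map $\mathcal P$ is $C^1$-close to the identity, so $|\mathcal P^jw-w|\ge\frac12|\mathcal Pw-w|$ for the finitely many $j\neq0$ involved. These points are therefore the fixed points of $\mathcal P$, and at them $jT_0+\partial_{\xi_1}\psi_j=jT(z)$. Almost all of them are flat, so \eqref{multiplier} applies. Since $d\mu=dx_1\,dw$, the sum over $j$ is $\int_Zg\,d_\h(\kappa)\,d\mu+o(1)$, as required.

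The neighborhoods just treated cover an open subset of $Z$ of full measure. By a partition of unity, the formula holds for $GA$ with $\norm{1-g}_{L^2(\mu)}$ as small as we like. The contribution of $(I-G)A$ to the left side is controlled by \eqref{smallest}. Its contribution to the right side is small because $d_\h(\kappa)$ is uniformly bounded.
\end{proof}

For general $k\in\K^\nu$, write $k=\vartheta k+(1-\vartheta)k$, where $\vartheta=1$ near $0$ and has small support. Proposition \ref{short} applies to the first piece and Theorem \ref{smoothtrace} to the second. This proves Theorem \ref{Main}(4), with
\begin{equation}\label{Theta}
\Theta(\h)=\sum_{j\ne0}\int_{Z_{\rm cl}}e^{ij(S(z)/\h+\beta(z))}\,\kappa(jT(z),z)\,d\mu(z)+o(1),
\end{equation}
except for the statement on Zoll-type domains, which we prove at the end of \S\ref{sec:exist}.

\subsection{Recovering the boundary symbol}

\begin{proposition}\label{lower}
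The operator $A\in\J^\nu$ determines $\sigma_1(A)_z$ for almost every $z$. Moreover, let $A\in\C I+\J^0$ have an amplitude supported in $[-L,L]$, let $u\in C_c^\infty(-L',L')$, and let $z_0\in Z$.
\begin{enumerate}
\item If $T(z_0)>2(L+L')$, then $\norm{K_{z_0}u}_{L^2(\R)}\le\norm u_{L^2(\R)}\,\liminf_{\h\to0}\norm A$.
\item If all leaves near $z_0$ are closed, with actions outside $2\pi\bbQ$, the same inequality holds with $\liminf$ replaced by $\limsup$ along $\h=1/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in C_c^\infty(\R)$ define $[v]\in\calH_z$ by $[v](s)=\sum_je^{ij\theta}v(s+jT(z))$ on closed leaves, and by $[v]=v$ otherwise. Then $K_z[v]=[K_zv]$. On closed leaves
\begin{equation}\label{periodize}
\norm{[v]}^2=\sum_je^{ij\theta}\int v(s+jT(z))\overline{v(s)}\,ds .
\end{equation}
Let $W=\int u(t)U(t)\Op(g)\,dt\in\J^{-\infty}$. Its leaf operator has kernel $u(s-s')g(\Phi_{s'}z)$. So the kernel of $\sigma_1(AW)_z$ at $(s,0)$ is $g(z)[K_zu](s)$. Theorem \ref{smoothtrace}, applied to $(AW)^*AW$, gives
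\begin{equation}\label{plancherel}
(2\pi\h)^{n-1}\norm{AW}_2^2=\int_Z|g(z)|^2\,\norm{[K_zu]}^2\,d\mu+o(1).
\end{equation}
The same formula holds with $A$ and $K_z$ replaced by the identity.

Suppose $A\equiv0$, and take $g=1$ on $Z$. For each $z$, the integrand is a nonnegative trigonometric polynomial in $1/\h$, and it is bounded uniformly in $z$. Averaging in $1/\h$ shows that its mean value vanishes for almost every $z$. For such $z$ it vanishes identically. Letting $u$ run through a countable dense set gives $\sigma_1(A)_z=0$ almost everywhere. The same argument works along $\h=1/N$.

Now use $\norm{AW}_2\le\norm A\norm W_2$, with $g$ supported near $z_0$. In case (1), only $j=0$ occurs in \eqref{periodize} for $v=u$ and $v=K_zu$. In case (2), the terms with $j\ne0$ disappear when we take Ces\`aro means in $N$. In both cases
\[
\int|g|^2\norm{K_zu}_{L^2(\R)}^2\,d\mu\le\Lambda^2\norm u^2_{L^2(\R)}\int|g|^2\,d\mu ,
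\]
where $\Lambda$ is the stated limit of $\norm A$. Since $K_zu$ is continuous in $z$, we can shrink the support of $g$ to $z_0$.
\end{proof}

\section{Projectors}\label{sec:proj}

\subsection{On the existence of projectors}\label{sec:exist}

The first half of the next proof is the standard argument for foliations by circles \cite{Ep}.

\begin{lemma}\label{circle}
If $Z$ is periodic, there is a defining function $P$ whose flow is $2\pi$-periodic on $\{|P|<\eps_0\}$ for some $\eps_0>0$. If $Z$ is fibrating, this circle action can be taken to be free.
\end{lemma}

\begin{proof}
Start with any defining function. Since $T$ is bounded, the points near $z_0\in Z$ on a transversal have bounded period under the Poincar\'e map $\mathcal P$. So the germ of $\mathcal P$ has finite order $d$. By averaging, it is conjugate to its linear part, and the points of exact period $d$ are open and dense. Hence the $d$-th return time is a smooth function near $z_0$ that equals $T$ on an open dense set. These functions patch to a smooth invariant function $\widetilde T$ on $Z$. The field $\Xi=\frac{\widetilde T}{2\pi}\Xi_P$ generates a circle action. In the fibrating case $d=1$ everywhere, and the action is free.

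Choose an invariant one-form $\eta$ on $Z$ with $\eta(\Xi)=1$. On $Z\times\R_p$, near $p=0$, the form $\omega|_Z+d(p\eta)$ is symplectic and $p$ generates the circle action. By the coisotropic neighborhood theorem \cite{Go}, a neighborhood of $Z\times\{0\}$ is symplectomorphic to a neighborhood of $Z$ in $X$, by a map fixing $Z$. Along $Z$ the field $\Xi_p$ is a positive multiple of $\Xi_P$, so $p$ has the same sign as $P$. Extend $p$ to a defining function.
\end{proof}

Assume that $Z$ is periodic. By Proposition \ref{indep}, we may take $\hP$ to have this principal symbol and vanishing subprincipal symbol. On each component $Z_i$ of $Z$, the action $S_i$ of an orbit traversed for time $2\pi$ is constant, by Stokes' theorem. Every leaf in $Z_i$ has action $S_i/d$ for some positive integer $d$.

We use the standard description of the propagator of a periodic flow \cite{HR}, recalled in \cite[\S5.1]{HU}. Microlocally on the component of $\{|P|<\eps_0\}$ containing $Z_i$,
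\begin{equation}\label{return}
U(2\pi)=e^{iS_i/\h}\,\zeta_i\,(I+\h R),
\end{equation}
where $R$ is a classical pseudodifferential operator of order zero and the Maslov factor $\zeta_i$ satisfies $\zeta_i^4=1$.

We also need steps that are exact on a lattice. Take a real even $\check\varphi\in C_c^\infty(-2\pi,2\pi)$ with $\sum_l\check\varphi(t+2\pi l)=1/2\pi$. Then $\varphi(j)=\delta_{j0}$ for $j\in\bbZ$, and Poisson summation gives $\sum_{j\in\bbZ}\varphi(\lambda-j)=1$. So, for each positive integer $N_0$,
\[
H^{N_0}(\lambda)=\sum_{j\ge0}\varphi(N_0\lambda-j)
\]
is a step that agrees with $\one_{[0,\infty)}$ on $N_0^{-1}\bbZ$. For any step $H$, the operator $\chi_0(\hP)H(D)$ is a self-adjoint quantization of $X_c$.

\begin{proof}[Proof of the existence statements in Theorem \ref{Main2}]
In case (1), choose a multiple $N_0$ of $4$ with $N_0S_i\in2\pi\bbZ$ for all $i$. By \eqref{return}, for $\h=1/N$ the operator $U(2\pi N_0)$ is pseudodifferential on $\{|P|<\eps_0\}$, with principal symbol $1$. We correct $\hP$ as in \cite{CdV,HR}. The formal symbol of $U(2\pi N_0)$ is unitary and commutes with $\hP$. The logarithmic series writes it as $e^{2\pi iN_0\h B}$, where $B$ is formally self-adjoint and commutes with $\hP$.

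Take a real $\chi\in C_c^\infty(-\eps_0,\eps_0)$ equal to $1$ near $0$, and a self-adjoint $B_1\in\Psi$ with formal symbol $\chi(\hP)B$. Then $[\hP,B_1]\equiv0$. After replacing $\hP$ by $\hP+\h^2B_1$, we have $U(2\pi N_0)=I$ microlocally near $Z$. Thus, for some $\eps_1>0$, the eigenvalues of $D$ with $|\lambda|\le\eps_1/\h$ lie within $O(\h^\infty)$ of $N_0^{-1}\bbZ$. It follows that
\begin{equation}\label{projector}
\Pi:=\one_{[-1/2N_0,\infty)}(D)\equiv\chi_0(\hP)H^{N_0}(D).
\end{equation}
Indeed, the two sides differ by $O(\h^\infty)$ on each eigenvector, and both vanish on all but $O(\h^{-n})$ of them. So $\Pi$ is the required projector.

In case (2), Dirichlet's theorem gives a sequence of integers $N\to\infty$ along which $e^{iNS_i}\to1$ for all $i$. By \eqref{return}, $\norm{(U(8\pi)-I)\chi(\hP)}\to0$ along this sequence. So the eigenvalues with $|\lambda|\le\eps_1/\h$ lie within $o(1)$ of $\frac14\bbZ$. Hence $A=\chi_0(\hP)H^4(D)$ satisfies $\norm{A^2-A}\to0$ along the sequence.
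\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
Let $X_c$ be of Zoll type, let $\h=1/N$, and take $\hP$ as above. By Proposition \ref{short} it suffices to treat a smooth amplitude $k$. By Proposition \ref{structure} we may assume it is microsupported near $Z$, where the circle action is free. Times away from $2\pi\bbZ$ then contribute $O(\h^\infty)$ to the trace. The times near $2\pi j$ give an operator with amplitude $k(2\pi j+t)U(2\pi j)$, cut off to small $t$. By \eqref{return} and the Bohr--Sommerfeld condition, this amplitude lies in $\K^{-\infty}$. Proposition \ref{short} expands its trace completely, with no logarithms.
\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{current}
Let $A$ be a quantization of $X_c$ with amplitude supported in $[-L,L]$, and put $L'=L+2$. There is a constant $C$ such that, for every $z\in Z$ and every polynomial $f$,
\[
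\Bigl|\int_0^1f(x)\,dx\Bigr|\le C\sup\bigl\{\norm{f(K_z)u}_{L^2(\R)}:u\in C_c^\infty(-L',L'),\ \norm u_{L^2(\R)}=1\bigr\}.
\]
\end{lemma}

\begin{proof}
We regard $K=K_z$ as a bounded operator on $L^2(\R)$, even when the leaf is closed. By compatibility of the symbols, its principal symbol is $\one_{\lambda>0}$. Let $F$ be a primitive of $f$. The left symbol $p(s,\lambda)$ of $F(K)$ tends to $F(1)$ as $\lambda\to+\infty$ and to $F(0)$ as $\lambda\to-\infty$. Its derivative $\partial_\lambda p$ has order $-2$.

Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,-1]$ and $\phi=1$ on $[1,\infty)$. Integration by parts shows that $[F(K),\phi]$ has kernel
\[
\frac{\phi(s)-\phi(s')}{s-s'}\cdot\frac1{2\pi i}\int e^{i(s-s')\lambda}\,\partial_\lambda p(s,\lambda)\,d\lambda .
\]
This kernel has compact support, because the kernel of $F(K)$ is supported in a strip. The commutator has order $-2$, so it is of trace class. Integrating over the diagonal gives
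\[
\tr\,[F(K),\phi]=\frac{F(1)-F(0)}{2\pi i}.
\]
The case $F(x)=x$ shows that $[K,\phi]$ is of trace class. Its trace norm is bounded uniformly in $z$, and its kernel is supported in $[-L-1,L+1]^2$. By the Leibniz rule and cyclicity, $\tr\,[F(K),\phi]=\tr f(K)[K,\phi]$. The lemma follows, with $C=2\pi\sup_z\norm{[K_z,\phi]}_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main2}]
Let $A$ be a quantization and $f$ a polynomial. Then $f(A)\in\C I+\J^0$ has leaf operators $f(K_z)$, and an amplitude supported in $|t|\le L\deg f$.

In case (3) we have $\sup T=\infty$. Choose $z$ with $T(z)>2(L\deg f+L')$. Lemma \ref{current} and Proposition \ref{lower}(1) give
\begin{equation}\label{key}
\Bigl|\int_0^1f(x)\,dx\Bigr|\le C\liminf_{\h\to0}\norm{f(A)},
\end{equation}
with $C$ independent of $f$. Take $f=(x-x^2)^j$, extract $j$-th roots and let $j\to\infty$. This gives $\liminf\norm{A-A^2}\ge\max_{[0,1]}(x-x^2)=1/4$.

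Suppose that $A$ is self-adjoint and that, along some sequence $\h\to0$, its spectrum misses a fixed open interval in $(0,1)$. Take a continuous function of integral one supported in that interval. Approximate it by polynomials, uniformly on a compact interval containing $[0,1]$ and the spectra. This contradicts \eqref{key}.

In case (2), some $S_i$ is not in $2\pi\bbQ$. Then no leaf in $Z_i$ has action in $2\pi\bbQ$. Proposition \ref{lower}(2) gives \eqref{key} with $\limsup$ along $\h=1/N$, and we conclude with the same polynomials $(x-x^2)^j$.
\end{proof}

\section{Cut quantum observables}\label{sec:cut}

\subsection{Commutators}

Since $[D,\hQ]\in\Psi$, the difference $\alpha_t(\hQ)-\hQ$ is a smooth $\Psi$-valued function. So multiplication by $\hQ$, on either side, preserves $\J^\nu$. On the leaf through $z$ it corresponds to multiplication by $q_z(s)=Q(\Phi_sz)$.

\begin{lemma}\label{central}
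Let $H$ be a step and $A=\chi_0(\hP)H(D)$. Then $(A\hQ)^m-A\hQ^m\in\J^{-\infty}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that $A^2-A$ and $[A,\hQ]$ lie in $\J^{-\infty}$. If $B\in\Psi$ is microsupported in $\{P<0\}$, then $BH(D)\equiv0$. Applying this to $(\chi_0^2-\chi_0)(\hP)$ and to $[\chi_0(\hP),\hQ]$, we get
\[
A^2-A\equiv\chi_0(\hP)^2(H^2-H)(D),\qquad
[A,\hQ]\equiv\int\check H(t)\,\chi_0(\hP)\bigl(\alpha_t(\hQ)-\hQ\bigr)U(t)\,dt .
\]
Both amplitudes are smooth, because $H^2-H$ is Schwartz and $t\check H(t)$ is smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Szego}]
By \eqref{projector} and Lemma \ref{central}, $\tr(\Pi\hQ\Pi)^m$ is the trace of $\hQ^m\chi_0(\hP)H^{N_0}(D)$ plus the trace of an element of $\J^{-\infty}$. The symbol $H^{N_0}$ has no homogeneous terms of negative degree. So Proposition \ref{short} and the end of \S\ref{sec:exist} give complete expansions without logarithms.
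\end{proof}

\subsection{The two-term Szeg\H o limit theorem}

For $f(x)=x^m$ and a real function $q$ on $\R$ with bounded derivatives of all orders, put
\[
w[q](s)=\frac1{8\pi^2}\int_\R\Upsilon_f(q(s),q(s+t))\,\frac{dt}{t^2}.
\]
If $q$ has period $T$, let $\mathsf T(q)$ be the Toeplitz operator with symbol $q$ on the Hardy space of $\R/T\bbZ$. We use the classical formula of Kac and Widom \cite{Ka,Wi},
\begin{equation}\label{kac}
\tr\bigl(\mathsf T(q)^m-\mathsf T(q^m)\bigr)=\int_0^Tw[q](s)\,ds .
\end{equation}
It follows from the strong Szeg\H o theorem, in the form $\tr(\log\mathsf T(e^b)-\mathsf T(b))=\frac12\sum_{j>0}j|\hat b_j|^2$ for real smooth $b$. Indeed, $\Upsilon_{\log}(e^x,e^y)=\frac12(x-y)^2$, and
\begin{equation}\label{sine}
\int_\R|e^{it\lambda}-1|^2\,t^{-2}\,dt=2\pi|\lambda| .
\end{equation}
So the analogue of \eqref{kac} holds for $f(x)=\log(1-\zeta x)$ with $\zeta$ small, and one compares powers of $\zeta$.

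\begin{proof}[Proof of Theorem \ref{Main3}(1)]
It suffices to argue along sequences on which $c(\h)$ converges. By \eqref{noncluster}, replacing $c$ by its limit changes $\Pi$ by an operator of rank $o(\h^{1-n})$, and the new level is still non-clustering. So for polynomial $f$ we may assume that $c$ is constant. We first take $f(x)=x^m$ with $m\ge1$.

\emph{Step 1: smoothing the projector.} Let $H=\one_{[0,\infty)}*\rho_0$. Choose a Schwartz function $\rho$ with $\check\rho$ supported in $(-1,1)$, such that $\rho\ge|H-\one_{[0,\infty)}|$ and $\rho\ge1$ on $[-1,1]$. The convolution of $\rho_0$ with a large enough rapidly decreasing function will do. For $0<\eps\le1$ put
\begin{gather*}
H_\eps(\lambda)=H\bigl(\tfrac{\lambda-c}\eps\bigr),\qquad
\rho_\eps(\lambda)=\rho\bigl(\tfrac{\lambda-c}\eps\bigr),\qquad
\Pi_\eps=\chi_0(\hP)H_\eps(D),\\
\eta(\eps,\h)=(2\pi\h)^{n-1}\tr\chi_0(\hP)\rho_\eps(D).
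\end{gather*}
For small $\h$ we then have
\begin{equation}\label{smoothing}
(2\pi\h)^{n-1}\norm{\Pi-\Pi_\eps}_1\le\eta(\eps,\h).
\end{equation}
If $|\lambda-c|\ge\sqrt\eps$, then $\rho_\eps(\lambda)\le C\eps\langle\lambda\rangle^{-2}$. Thus \eqref{count} and \eqref{noncluster} give
\begin{equation}\label{eta}
\lim_{\eps\to0}\limsup_{\h\to0}\eta(\eps,\h)=0 .
\end{equation}

Let $A_\eps=(\Pi_\eps\hQ)^m-\Pi_\eps\hQ^m$, which lies in $\J^{-\infty}$ by Lemma \ref{central}. By \eqref{smoothing},
\begin{equation}\label{stepone}
(2\pi\h)^{n-1}\bigl|\tr(\Pi\hQ\Pi)^m-\tr\Pi\hQ^m\Pi-\tr A_\eps\bigr|\le C\eta(\eps,\h).
\end{equation}
Here and below $C$ is independent of $\eps$. The leaf operator of $A_\eps$ is $E[q_z]$, where
\[
E[q]=(H_\eps(D_s)q)^m-H_\eps(D_s)q^m .
\]
The kernel of $E[q]$ is smooth, bounded, and supported in $|s-s'|\le m/\eps$. Its diagonal value $e[q](s)$ depends only on the values of $q$ within distance $m/\eps$ of $s$. Let $d(z)$ and $d'(z)$ be the functions $d_\h(\kappa)(z)$ belonging to $A_\eps$ and to $\chi_0(\hP)\rho_\eps(D)$. We will show that
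\begin{equation}\label{leafwise}
\Bigl|\int_Zd\,d\mu-\mathcal W(f)\Bigr|\le C\int_Zd'\,d\mu .
\end{equation}
Note that $\mathcal W(f)=\int_Zw[q_z](0)\,d\mu(z)$.

\emph{Step 2: closed leaves.} Let $q$ have period $T$, and consider the functions with $u(s-T)=e^{i\theta}u(s)$, for any $\theta$. Multiplication by a suitable exponential commutes with $q$ and carries $\one_{[c,\infty)}(D_s)$ to the Hardy projector. Replacing $H_\eps(D_s)$ by this projector and using \eqref{kac}, we find
\begin{equation}\label{oncircle}
\Bigl|\tr E[q]-\int_0^Tw[q]\,ds\Bigr|\le(m+1)\norm q_\infty^m\,\tr\rho_\eps(D_s),
\end{equation}
where the traces are taken on this space of functions. Take $q=q_z$ on $\calH_z$. The two traces are then $\int_0^{T(z)}d(\Phi_sz)\,ds$ and $\int_0^{T(z)}d'(\Phi_sz)\,ds$. Divide by $T(z)$ and integrate over $Z_{\rm cl}$. Since $\mu$ is invariant, this gives the part of \eqref{leafwise} that comes from $Z_{\rm cl}$.

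\emph{Step 3: non-closed leaves.} For $z\notin Z_{\rm cl}$ we have $d(\Phi_sz)=e[q_z](s)$ and $d'(z)=\check\rho_\eps(0)$. Take $T>m/\eps$ large. Multiply $q_z$ by a cutoff supported in $(0,T)$ and equal to $1$ on $[1,T-1]$, with values in $[0,1]$ and derivatives bounded independently of $T$. Extend the result to a $T$-periodic function $q$. Because $T>m/\eps$, the two traces in \eqref{oncircle} are $\int_0^Te[q]\,ds$ and $T\check\rho_\eps(0)$.

On $[0,T]$ we have $e[q]=e[q_z]$ except within distance $1+m/\eps$ of the endpoints. Also $|w[q]-w[q_z]|(s)\le C/(1+\min(s,T-s))$. Therefore, uniformly in $z$,
\[
\Bigl|\frac1T\int_0^T\bigl(e[q_z]-w[q_z]\bigr)\,ds\Bigr|\le C\check\rho_\eps(0)+O_\eps\Bigl(\frac{\log T}T\Bigr).
\]
Integrate over the invariant set $Z\setminus Z_{\rm cl}$ and let $T\to\infty$. This completes the proof of \eqref{leafwise}.

By Theorem \ref{smoothtrace} and \eqref{leafwise}, for fixed $\eps$,
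\[
\bigl|(2\pi\h)^{n-1}\tr A_\eps-\mathcal W(f)\bigr|\le C\eta(\eps,\h)+o(1).
\]
Together with \eqref{eta} and \eqref{stepone}, this proves the theorem for polynomials.

\emph{Step 4: general $f$.} We use the inequality of Laptev and Safarov \cite{LS},
\[
\bigl|\tr\Pi f(\hQ)\Pi-\tr\Pi f(\Pi\hQ\Pi)\Pi\bigr|\le\tfrac12\sup|f''|\ \norm{(I-\Pi)\hQ\Pi}_2^2 ,
\]
where the supremum is over an interval containing the spectrum of $\hQ$. To prove it, apply Taylor's formula at each eigenvalue of the compression of $\hQ$ to the range of $\Pi$. By the case $f=x^2$, the last factor is $O(\h^{1-n})$. Also $|\Upsilon_f(a,b)|\le\frac12\sup|f''|\,(a-b)^2$. So we may approximate $f$ by polynomials in $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}(2)]
By \eqref{count}, the measures $\h^{n-1}\sum_\lambda\delta_\lambda$ have uniformly bounded mass on $[-1,2]$. The weak-type maximal inequality gives, for each small $\h$, a point $c\in[0,1]$ such that $[c-\eps,c+\eps]$ has mass at most $C\eps$ for all $\eps\le1$. This level is non-clustering.

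Suppose $\mu(Z_{\rm cl})=0$. For constant $c$, Theorem \ref{smoothtrace} gives $\eta(\eps,\h)\to\eps\,\check\rho(0)\mu(Z)$. Since $\rho\ge1$ on $[-1,1]$, this implies \eqref{noncluster}. A bounded level reduces to a constant one along subsequences.
\end{proof}

\begin{remark}\label{example}
Take $M=S^1$, $X_c=\{|\xi|\le1\}$ and $\h=1/N$. Let $\hP=P(\h D_x)+e^{-1/\h}\mathcal R\chi(\h D_x)$, where $P$ is an even defining function, $\chi$ is an even cutoff with $\chi(1)=1$, and $\mathcal Ru(x)=u(-x)$. For $c=0$ and large $N$, the range of $\Pi$ is spanned by $\cos Nx$ and the $e^{ijx}$ with $|j|<N$. Let $\hQ=Q(\h D_x)$, with $Q$ odd and $Q(1)=1$. Then $\tr\Pi\hQ^2\Pi-\tr(\Pi\hQ\Pi)^2=1$, whereas $\mathcal W(x^2)=0$.
\end{remark}

\subsection{Arbitrary levels}

\begin{proof}[Proof of Theorem \ref{Main3}(3)]
We have $\norm{[\Pi,\hQ]}_2^2=2\tr\bigl(\Pi\hQ^2-(\Pi\hQ)^2\bigr)$ and $\Upsilon_{x^2}(a,b)=-(a-b)^2$. So the statement on non-clustering levels is part (1) with $f=x^2$.

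For any level and any fixed step $H$, the bound \eqref{count} gives $\norm{\Pi-\chi_0(\hP)H(D)}_1=O(\h^{1-n})$. The upper bound now follows from Lemmas \ref{central} and \ref{small}. By Theorem \ref{Main}(4) we also get
\begin{equation}\label{weyl}
(2\pi\h)^n\tr\Pi B\to\int_{X_c}\sigma(B)\,dx\,d\xi,\qquad B\in\Psi .
\end{equation}

For the lower bound, let $\phi$ be a real, odd, band-limited Schwartz function with $|\phi|\le1$. Since $\int\check\phi=0$, the operator $\hQ_\phi=\int\check\phi(t)\alpha_t(\hQ)\,dt$ lies in $\Psi$. In an eigenbasis of $D$ its matrix is $\phi(\lambda_i-\lambda_j)Q_{ij}$, and $\Pi$ is diagonal with entries $\Pi_i\in\{0,1\}$. Since $|\Pi_i-\Pi_j|=(\Pi_i-\Pi_j)^2$,
\[
\bigl|\tr\Pi[\hQ_\phi,\hQ]\bigr|=\Bigl|\sum_{i,j}(\Pi_i-\Pi_j)\,\phi(\lambda_i-\lambda_j)\,|Q_{ij}|^2\Bigr|\le\norm{[\Pi,\hQ]}_2^2 .
\]
The commutator $[\hQ_\phi,\hQ]$ lies in $\h\Psi$, so the leading-order formula \eqref{weyl} is enough to evaluate the left side. On $Z$, the principal symbol of $\hQ_\phi$ is $Q_\phi=\phi(-i\Xi_P)Q$. Let $\varsigma$ be the spectral measure of $Q$ for the self-adjoint operator $-i\Xi_P$ on $L^2(Z,\mu)$. By \eqref{weyl} and the divergence theorem,
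\begin{align*}
(2\pi\h)^{n-1}\bigl|\tr\Pi[\hQ_\phi,\hQ]\bigr|\ \longrightarrow\ \frac1{2\pi}\Bigl|\int_{X_c}\{Q_\phi,Q\}\,dx\,d\xi\Bigr|
&=\frac1{2\pi}\Bigl|\int_ZQ_\phi\,\Xi_PQ\,d\mu\Bigr|\\
&=\frac1{2\pi}\Bigl|\int\lambda\,\phi(\lambda)\,d\varsigma(\lambda)\Bigr| .
\end{align*}
Now take $\phi$ to be the convolution of $\operatorname{sgn}\cdot\one_{[-r,r]}$ with $r\rho_0(r\,\cdot)$, and let $r\to\infty$. The last expression tends to $\frac1{2\pi}\int|\lambda|\,d\varsigma$. By \eqref{sine}, this is the stated lower bound.
\end{proof}

\end{document}
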